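\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\let\phi\varphi
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\im}{Im}

\title{A rigidity result for helical submanifolds and entire positive definite functions of the distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
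We show that a Riemannian manifold on which a non-constant entire function of the squared distance is positive definite must be flat or locally isometric to a compact rank one symmetric space. This yields the classification of helical submanifolds of Euclidean spaces and spheres, with no assumption of minimality, completeness or order. It also shows that Euclidean space is the only complete manifold whose Gaussian kernel is positive definite for even one bandwidth. We extend these results to locally doubling geodesic metric spaces.
\end{abstract}

\tableofcontents

\section{Introduction}

On the round sphere $\mathbb{S}^n$, an orthonormal basis $(Y_1,\ldots,Y_N)$ of the spherical harmonics of a given degree satisfies the addition formula
\[
\sum_{i=1}^N Y_i(x)Y_i(y)=P(\cos \dist(x,y)),
\]
where $P$ is a multiple of a Gegenbauer polynomial. Hence $(Y_1,\ldots,Y_N)$ sends all the great circles to congruent curves of $\R^N$ with constant Frenet curvatures. The same is true on every compact rank one symmetric space, that is, on the spheres and on the projective spaces $\R P^m$, $\C P^m$, $\mathbb{H}P^m$, $\mathbb{O}P^2$ with any multiple of their standard metric. On $\R^n$, the Gaussian $e^{-\lambda|x-y|^2}$ has a similar expansion with infinitely many terms. In each of these examples, an entire function of the squared distance is a positive definite kernel.

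Consider now a Riemannian manifold $M$ with distance $\dist$, a real Hilbert space $\cH$ and an even entire function $G$. We call $\phi:M\to\cH$ a \emph{$G$-map} if
\begin{equation}\label{eq:chord}
\tfrac12|\phi(x)-\phi(y)|^2=G(\dist(x,y))
\end{equation}
for all $(x,y)$ in a neighborhood of the diagonal. Any even entire function $f$ such that $f(\dist)$ is positive definite produces a $G$-map with $G=f(0)-f$. Which manifolds carry such a map? Our main result is that the above examples are locally the only ones.

\begin{theorem}\label{th:main}
Let $M$ be a connected smooth Riemannian manifold of dimension $n\ge2$, not necessarily complete. Let $\phi:M\to\cH$ be a non-constant $G$-map for some even entire function $G$. Then $\phi=\Phi\circ\iota$, where $\iota:M\to M_0$ is a local isometry, $M_0$ is $\R^n$ or a compact rank one symmetric space, and $\Phi:M_0\to\cH$ is a smooth embedding which satisfies \eqref{eq:chord} for all $x,y\in M_0$.
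\end{theorem}

One cannot replace ``entire'' with ``meromorphic'': the kernel $1/\cosh\dist$ is positive definite on the hyperbolic space, by a result of J.~Faraut and K.~Harzallah \cite{FH}.

Our first application is to submanifold geometry. An isometric immersion into $\R^N$ is called \emph{helical} if the image of each unit speed geodesic has constant Frenet curvatures which do not depend on the geodesic. Helical immersions into a sphere are a particular case. These immersions arose in A.~Besse's study of harmonic manifolds \cite[Ch.~6]{Besse} and were investigated by K.~Sakamoto \cite{Sa82,Sa86}. By the works of B.-Y.~Chen and P.~Verheyen \cite{CV,Ve}, they are exactly the submanifolds whose normal sections are geodesics.

The case of planar geodesics was settled by S.~L.~Hong, J.~A.~Little and K.~Sakamoto \cite{Hong,Little,Sa77}, and K.~Tsukada \cite{Ts} treated the case where $M$ is known in advance to be a compact rank one symmetric space. A compact helical submanifold of a sphere is a Blaschke manifold, and it is harmonic if it is \emph{minimal} \cite{Sa82}, in which case Z.~I.~Szab\'o's theorem \cite{Szabo} applies. Without minimality, this approach leads to the Blaschke conjecture (see \cite{Besse}, and \cite{Song} for recent work). To our knowledge the general classification has remained open. We obtain it without using that conjecture.

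For a compact rank one symmetric space $M_0$, let $0<\lambda_1<\lambda_2<\cdots$ be the distinct non-zero eigenvalues of the Laplacian. Let $\Phi_k$ be the map into a unit sphere whose components are a common multiple of an orthonormal basis of the $k$-th eigenspace.

\begin{theorem}\label{th:helical}
Let $M$ be connected of dimension $n\ge2$. An isometric immersion $\phi:M\to\R^N$ is helical if and only if one of the following holds:
\begin{enumerate}
\item $\phi$ is totally geodesic;
\item up to an isometry between the affine hulls of the images,
\[
\phi=(a_1\Phi_1,\ldots,a_l\Phi_l)\circ\iota \qquad\text{with}\qquad a_k\ge0,\quad \sum_{k=1}^l a_k^2\lambda_k=n,
\]
where $\iota$ is a local isometry into a compact rank one symmetric space.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:chord} makes sense on any metric space. For the real line it was solved by J.~von Neumann and I.~J.~Schoenberg \cite{vNS}. We show that the smooth structure need not be assumed. We call a metric space locally doubling if each point is the center of a ball which is a doubling metric space.

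\begin{theorem}\label{th:metric}
Let $(X,\dist)$ be a complete geodesic metric space and $\phi:X\to\cH$ a non-constant continuous map satisfying \eqref{eq:chord} for all $x,y\in X$ and some function $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cH$ is finite-dimensional;
\item[(b)] $G$ is even and entire, and $X$ is locally doubling.
\end{enumerate}
If $X$ is not an interval or a circle, then there is a map $\iota:X\to M_0$, where $M_0$ is a Euclidean space or a compact rank one symmetric space, such that
\[
\dist_{M_0}(\iota(x),\iota(y))=\dist(x,y)\qquad\text{whenever }\dist(x,y)\le\diam M_0 .
\]
\end{theorem}

Our last application concerns the Gaussian kernel $e^{-\lambda\dist^2}$. A.~Feragen, F.~Lauze and S.~Hauberg \cite{FLH} proved that a manifold on which it is positive definite for \emph{all} $\lambda>0$ is flat. The question of individual values of $\lambda$ was raised in \cite{FeH}. Negative answers have been given for spaces containing an isometric circle \cite{DMO}, for closed manifolds which are not simply connected \cite{Li}, and for symmetric spaces \cite{DMOS}, with numerical computations in some low dimensions. The following holds in general.

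\begin{corollary}\label{cor:gauss}
Let $X$ be a complete, geodesic, locally doubling metric space. If $e^{-\lambda\dist^2}$ is positive definite on $X$ for one $\lambda>0$, then $X$ is isometric to a convex subset of a Euclidean space. If $X$ is moreover a Riemannian manifold, it is a Euclidean space.
\end{corollary}

Here is an outline of the proof of Theorem \ref{th:main}. Seen in $\cH$, geodesics and Jacobi fields are entire functions of the arc length. Therefore the squared volume density in the direction of a unit vector $v$ is an entire function $D_v$. Differentiating \eqref{eq:chord}, we find that the complex zeros of $D_v$ are zeros of $G'$. They are thus confined to a fixed discrete set and cannot move with $v$. A theorem of E.~Borel then shows that $D_v$ itself does not depend on $v$, which means that $M$ is harmonic. The positivity of the scalar product of $\cH$ gives non-negative sectional curvature. It remains to extend $M$ to a complete manifold and to apply Szab\'o's theorem.

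Several ingredients come from earlier work. Complex roots of the density are used in \cite{Szabo}, and exponential polynomials in \cite{Szabo,Ni}, for manifolds already known to be harmonic. The passage from a Nevanlinna function to a curvature bound is that of L.~Lempert and R.~Sz\H{o}ke for entire Grauert tubes \cite{LS}. Our use of Borel's theorem follows the classical uniqueness theorems of value distribution theory.

Section 2 gathers the tools we need. In Section 3 we continue Jacobi fields to complex time and bound the curvature. Theorem \ref{th:main} is proved in Section 4 and Theorem \ref{th:helical} in Section 5. Section 6 deals with metric spaces and with the Gaussian kernel.

\section{Preliminaries}

Geodesics have unit speed unless stated otherwise. We extend $\scal{\cdot}{\cdot}$ \emph{bilinearly} to the complexification $\cH_\C$, and we write $|\xi|^2=\scal{\xi}{\bar\xi}$. Spaces of dimension one play a role only in Section 6.

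\medskip
\textbf{Kernels and maps into a Hilbert space.}

A real symmetric kernel $k$ is called positive definite if all the matrices $(k(x_i,x_j))$ are positive semi-definite. Equivalently, $k(x,y)=\scal{\phi(x)}{\phi(y)}$ for some map $\phi$ into a Hilbert space. Two maps with the same mutual distances differ by an isometry between the closed affine hulls of their images.

If $k$ is smooth near the diagonal, then $\phi$ is smooth: its difference quotients satisfy the Cauchy criterion, and one iterates. This applies to $G$-maps. Indeed $G(\dist)$ is an entire function of $\dist^2$, and for $x,y$ close to a point $o$ we have
\[
\scal{\phi(x)-\phi(o)}{\phi(y)-\phi(o)}=G(\dist(x,o))+G(\dist(y,o))-G(\dist(x,y)).
\]

\medskip
\textbf{Curves with prescribed chords.}

For an even entire function $G$, we set
\[
m_j:=(-1)^{j-1}G^{(2j)}(0),\qquad j\ge1 .
\]

\begin{lemma}\label{lem:curve}
Let $I$ be a non-trivial interval and $\gamma:I\to\cH$ a $G$-map. Then $|\gamma^{(j)}|^2=m_j$ on $I$ for all $j\ge1$, and
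\begin{equation}\label{eq:decay}
\lim_{j\to\infty}\left(\sqrt{m_j}/j!\right)^{1/j}=0 .
\end{equation}
The curve $\gamma$ extends to an entire map $\C\to\cH_\C$, and $\frac12|\gamma(t)-\gamma(s)|^2=G(t-s)$ for all $s,t\in\R$.
\end{lemma}

\begin{proof}
For $s$ close to $t$, differentiating \eqref{eq:chord} gives $\scal{\gamma'(s)}{\gamma'(t)}=G''(t-s)$. Differentiating $j-1$ more times in each variable gives $|\gamma^{(j)}|^2=m_j$. Since $G$ is entire and $(2j)!\le4^j(j!)^2$, we get \eqref{eq:decay}. So $\gamma$ is the sum of its Taylor series, which converges on $\C$. The last identity follows by analytic continuation.
\end{proof}

In particular, a $G$-map multiplies the length of tangent vectors by $\sqrt{m_1}$. If it is not constant, then $m_1>0$. Multiplying it by a constant, \emph{we always assume $m_1=1$}, so that it is an isometric immersion. Since every $m_j$ is non-negative, we also have
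\begin{equation}\label{eq:imaginary}
G'(iy)=i\,g(y),\qquad\text{where}\quad g(y):=\sum_{j\ge1}\frac{m_j\,y^{2j-1}}{(2j-1)!}>0\quad\text{for }y>0 .
\end{equation}

In finite dimension, $G$ is automatically entire. The next lemma is a local form of a result of \cite{vNS}.

\begin{lemma}\label{lem:screw}
Let $\gamma:[0,\ell]\to\R^N$ be continuous, with $|\gamma(t)-\gamma(s)|$ depending only on $|t-s|$. Then $\gamma$ is congruent to an arc of a curve
\begin{equation}\label{eq:helix}
t\mapsto(bt,\ r_1\cos\mu_1t,\ r_1\sin\mu_1t,\ \ldots,\ r_k\cos\mu_kt,\ r_k\sin\mu_kt).
\end{equation}
Consequently, it is a $G$-map for
\begin{equation}\label{eq:Ghelix}
G(r)=\tfrac12b^2r^2+\sum_{j=1}^k r_j^2(1-\cos\mu_jr).
\end{equation}
\end{lemma}

\begin{proof}
The dimension of the affine hull of $\gamma(J)$ is a non-decreasing function of the length of the subinterval $J$. It is therefore constant for small positive lengths. Two short overlapping intervals then have the same hull as their intersection, so all non-trivial subintervals have the same hull $A$.

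For small $h$, there is a unique isometry $g_h$ of $A$ such that $g_h\gamma(t)=\gamma(t+h)$ whenever both sides are defined. These isometries form a continuous local one-parameter group. Hence $\gamma$ is an arc of an orbit of a one-parameter group of Euclidean motions, and such orbits have the form \eqref{eq:helix}.
\end{proof}

\textbf{Jacobi fields.}

Let $v$ be a point of the unit tangent bundle $SM$, let $c$ be the geodesic with $c'(0)=v$, and let $(e_1,\ldots,e_{n-1})$ be an orthonormal basis of $v^\perp$. For normal Jacobi fields $J,K$ along $c$, the Wronskian
\[
\omega(J,K):=\scal{J'}{K}-\scal{J}{K'}
\]
is constant. Primes on Jacobi fields denote covariant derivatives. We call $A_i$ and $C_i$ the Jacobi fields with
\[
A_i(0)=0,\quad A_i'(0)=e_i,\qquad C_i(0)=e_i,\quad C_i'(0)=0,
\]
and $A,C$ the matrices whose columns are their components in the parallel frame extending $(e_i)$. For small $r\ne0$ we set
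\[
B(r):=A^TA=\big(\scal{A_i(r)}{A_j(r)}\big)_{i,j},\qquad S(r):=A^{-1}C,\qquad D_v(r):=\det B(r).
\]
Thus $D_v$ is the square of the volume density in polar coordinates. The constancy of Wronskians shows that $A'A^{-1}$ is symmetric and that $A^TC'-(A')^TC=-I$. Hence
\begin{equation}\label{eq:S'}
S'=A^{-1}(A^T)^{-1}\big(A^TC'-(A')^TC\big)=-B^{-1}.
\end{equation}
If $R_v=R(\cdot,v)v$ is the Jacobi operator, then $A=rI-\frac{r^3}{6}R_v+O(r^4)$ and $C=I-\frac{r^2}{2}R_v+O(r^3)$. Therefore
\begin{equation}\label{eq:expansions}
S(r)=\frac1rI-\frac r3R_v+O(r^2),\qquad D_v(r)=r^{2n-2}\Big(1-\frac{r^2}{3}\Ric(v,v)+O(r^3)\Big).
\end{equation}

\medskip
\textbf{Harmonic manifolds.}

The manifold $M$ is called harmonic if the germ of $D_v$ at $0$ does not depend on $v\in SM$. By \eqref{eq:expansions}, $\Ric(v,v)$ is then constant on $SM$.

\begin{theorem}[Szab\'o \cite{Szabo}]\label{th:szabo}
A compact simply connected harmonic manifold of dimension at least two is a rank one symmetric space.
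\end{theorem}

\textbf{Two facts from function theory.}

Borel's theorem states that finitely many entire functions without zeros, no two of which are proportional, are linearly independent over $\C$; see \cite[Ch.~VII]{Lang}.

\begin{lemma}\label{lem:borel}
Let $\mathbb{K}$ be a field of meromorphic functions on $\C$ which is finitely generated over $\C$. Up to constant factors, $\mathbb{K}$ contains only countably many entire functions without zeros.
\end{lemma}

\begin{proof}
Modulo constants, these functions form a torsion-free abelian group. If $u_1,\ldots,u_m$ are independent in this group, then distinct monomials in the $u_i$ are not proportional. By Borel's theorem, the $u_i$ are algebraically independent. So the rank of the group is at most the transcendence degree of $\mathbb{K}$, and the group embeds into some $\mathbb{Q}^m$.
\end{proof}

\begin{lemma}\label{lem:pick}
Let $\sigma$ be meromorphic on $\C$ and real on $\R$, with $\im\sigma\le0$ on the upper half-plane outside a discrete set. If $\sigma(z)=z^{-1}-\kappa z+O(z^2)$ at $0$, then $\kappa\ge0$.
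\end{lemma}

\begin{proof}
The imaginary part of a meromorphic function takes both signs near a pole, so $\sigma$ is holomorphic on the upper half-plane. The positive measure in the Nevanlinna representation of $-\sigma$ has an atom of mass one at $0$. Removing it, we see that $\tau(z):=z^{-1}-\sigma(z)$ satisfies $\im\tau\ge0$ on the upper half-plane. Finally, $\tau(iy)=i\kappa y+O(y^2)$.
\end{proof}

\section{First properties of manifolds with a $G$-map}

In this section and the next one, $M$ and $\phi$ are as in Theorem \ref{th:main}. We identify tangent vectors with their images under $d\phi$.

\subsection{Analytic continuation}

\begin{lemma}\label{lem:entire}
For each $p\in M$, the map $\phi\circ\exp_p$ extends to an entire map $E_p:T_pM\otimes\C\to\cH_\C$. On bounded sets, $E_p-\phi(p)$ and its derivatives satisfy bounds depending only on $G$. In a local orthonormal frame, $E_p$ depends continuously on $p$ for locally uniform convergence.
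\end{lemma}

\begin{proof}
Let $\phi(p)+\sum_{j\ge1}\phi_{p,j}$ be the Taylor series of $\phi\circ\exp_p$ at $0$, with $\phi_{p,j}$ a homogeneous polynomial of degree $j$. By Lemma \ref{lem:curve}, this series represents $\phi\circ\exp_p$ along each ray, and
\[
|\phi_{p,j}(v)|=\frac{\sqrt{m_j}}{j!}|v|^j\qquad\text{for }v\in T_pM .
\]
By polarization, $|\phi_{p,j}(v)|\le(2e)^j\frac{\sqrt{m_j}}{j!}|v|^j$ for complex $v$. All the assertions follow from \eqref{eq:decay}, from Cauchy's estimates and from the continuity of $p\mapsto\phi_{p,j}$.
\end{proof}

\begin{corollary}\label{cor:entire}
Every normal Jacobi field along a geodesic extends to an entire map $\C\to\cH_\C$. Each $D_v$ extends to an entire function, which depends continuously on $v\in SM$.
\end{corollary}

\begin{proof}
A Jacobi field along $c$ with $J(s)=0$ is given by
\[
J(t)=(t-s)\,(dE_{c(s)})_{(t-s)c'(s)}\big(J'(s)\big).
\]
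Every normal Jacobi field is the sum of two such fields, vanishing at two nearby times. The assertion on $D_v$ follows from the same formula with $s=0$.
\end{proof}

\subsection{An identity for Jacobi fields}

\begin{proposition}\label{prop:pairing}
Let $J,K$ be complex linear combinations of normal Jacobi fields along a geodesic $c$. Then for all $s,t\in\C$,
\begin{equation}\label{eq:pairing}
\scal{J(t)}{K(s)}-\scal{K(t)}{J(s)}=G'(t-s)\,\omega(J,K).
\end{equation}
\end{proposition}

\begin{proof}
Take a unit vector $v\in T_pM$ and a small real $r$. We differentiate \eqref{eq:chord} in $x$ at $x=p$, with $y=\exp_p(rv)$. This gives
\[
\scal{E_p(rv)-\phi(p)}{w}=G'(r)\scal{v}{w}\qquad\text{for all }w\in T_pM .
\]
Next we differentiate in $v$ along the unit sphere. With $p=c(s)$ and $v=c'(s)$, we find that a normal Jacobi field $J$ vanishing at $s$ satisfies
\begin{equation}\label{eq:projection}
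\scal{J(t)}{w}=G'(t-s)\scal{J'(s)}{w}\qquad\text{for all }w\in T_{c(s)}M .
\end{equation}

Let now $s\ne t$ be real and close. Taking $w=K(s)$ in \eqref{eq:projection} proves \eqref{eq:pairing} when $J(s)=0$. Since $G'$ is odd, exchanging $s$ and $t$ proves it when $J(t)=0$. These two kinds of fields span all normal Jacobi fields. We conclude by bilinearity and analytic continuation.
\end{proof}

\begin{corollary}\label{cor:zeros}
The matrix $S$ extends meromorphically to $\C$. The poles of $S$ and the zeros of $D_v$ belong to the closed discrete set $Z:=\{z\in\C: G'(z)=0\}$.
\end{corollary}

\begin{proof}
By the definition of $S$, for small $r\neq0$ we have
\begin{equation}\label{eq:CS}
C_j(r)=\sum_iS_{ij}(r)A_i(r).
\end{equation}
Taking the scalar product with $e_i$ in $\cH$ and using \eqref{eq:projection}, we get
\begin{equation}\label{eq:Sformula}
G'(r)S_{ij}(r)=\scal{C_j(r)}{e_i}.
\end{equation}
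The right-hand side is entire, so $S$ is meromorphic on $\C$ and holomorphic on $\C\setminus Z$. By \eqref{eq:S'}, we have $BS'=-I$ on $\C\setminus Z$. Hence $\det B$ does not vanish there.
\end{proof}

\subsection{Sign of the curvature}

\begin{proposition}\label{prop:curvature}
The sectional curvature of $M$ is non-negative.
\end{proposition}

\begin{proof}
Let $v,e_1$ be orthonormal, complete $e_1$ to an orthonormal basis of $v^\perp$, and set $\sigma:=S_{11}$. Fix $z\notin Z$ with $y:=\im z>0$, and consider
\[
J:=C_1-\sum_iS_{i1}(z)A_i,\qquad K:=C_1-\sum_i\overline{S_{i1}(z)}A_i .
\]
The analytic continuation of \eqref{eq:CS} gives $J(z)=0$. Moreover $K(z)=\overline{J(\bar z)}$. Computing the Wronskian at time $0$, we find
\[
\omega(J,K)=-\sigma(z)+\overline{\sigma(z)}=-2i\im\sigma(z).
\]
We apply \eqref{eq:pairing} with $s=z$ and $t=\bar z$. In view of \eqref{eq:imaginary},
\[
|J(\bar z)|^2=G'(-2iy)\,\omega(J,K)=-2\,g(2y)\im\sigma(z).
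\]
Thus $\im\sigma(z)\le0$. Lemma \ref{lem:pick} and \eqref{eq:expansions} give $\scal{R_ve_1}{e_1}\ge0$.
\end{proof}

\section{Construction of the local isometry}

\subsection{Harmonicity}

\begin{proposition}\label{prop:harmonic}
The manifold $M$ is harmonic.
\end{proposition}

\begin{proof}
\textbf{Step 1.} [The functions $D_v$ have the same zeros]

Take $z_0\in Z$ and a closed disc centered at $z_0$ which contains no other point of $Z$. By Corollary \ref{cor:zeros}, no $D_v$ vanishes on this disc away from $z_0$. By the argument principle and Corollary \ref{cor:entire}, the order of $D_v$ at $z_0$ is a continuous function of $v$. Since $n\ge2$, the bundle $SM$ is connected, so this order is constant. Hence $D_v/D_{\tilde v}$ is an entire function without zeros for all $v,\tilde v\in SM$.

\medskip
\textbf{Step 2.} [They are equal]

Let $c,\tilde c$ be the geodesics with initial vectors $v,\tilde v$, defined on a common open interval $I\ni0$. For $s\in I$ and $t\in\C$, set
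\[
u_s(t):=\frac{D_{c'(s)}(t-s)}{D_{\tilde c\,'(s)}(t-s)}\,.
\]
By Step 1, $u_s$ is entire without zeros, and it depends continuously on $s$. By \eqref{eq:expansions},
\begin{equation}\label{eq:normal}
u_s(s)=1\qquad\text{and}\qquad \frac{du_s}{dt}(s)=0 .
\end{equation}

Fix a basis $(K_a)$ of the normal Jacobi fields along $c$. The numerator of $u_s$ is the Gram determinant of $n-1$ linear combinations of the $K_a(t)$, whose coefficients depend only on $s$. It is therefore a polynomial in the finitely many entire functions $\scal{K_a(t)}{K_b(t)}$. The same holds for the denominator, along $\tilde c$. So all the $u_s$ lie in one finitely generated field.

By Lemma \ref{lem:borel}, the set $\{u_s/u_s(0):s\in I\}$ is countable. For each fixed $t$, the continuous function $s\mapsto u_s(t)/u_s(0)$ thus has countable range, so it is constant on $I$. As $u_0(0)=1$, this means that $u_s=u_s(0)\,u_0$. Now \eqref{eq:normal} shows that the derivative of $u_0$ vanishes at every $s\in I$. Hence $u_0\equiv1$, that is, $D_v=D_{\tilde v}$.
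\end{proof}

\subsection{Extension to a complete manifold}

\begin{lemma}\label{lem:complete}
There exist a complete simply connected Riemannian $n$-manifold $\tilde M$ and an isometric immersion $\tilde\phi:\tilde M\to\cH$ which satisfies \eqref{eq:chord} for all $x,y\in\tilde M$, and whose image contains $\phi(M)$.
\end{lemma}

\begin{proof}
Consider the germs of $n$-dimensional real analytic submanifolds of $\cH$, with the usual topology in which the germs of a given submanifold form an open set. This space is Hausdorff by the identity theorem. By Lemma \ref{lem:entire}, $\phi$ lifts to a local diffeomorphism of $M$ into one of its connected components $\hat M$. Sending a germ to its base point defines an analytic immersion $\hat\phi:\hat M\to\cH$. We give $\hat M$ the induced metric.

For $v\in S\hat M$, let $\gamma_v$ be the image of the geodesic with initial vector $v$. For $j\ge0$, the function
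\[
v\mapsto\frac{d^j}{dr^j}\Big|_{r=0}\ \tfrac12|\gamma_v(r)-\gamma_v(0)|^2
\]
is analytic on the connected manifold $S\hat M$. It equals $G^{(j)}(0)$ on an open subset, hence everywhere. Since $\gamma_v$ is analytic, $\hat\phi$ is a $G$-map.

Lemma \ref{lem:entire} now applies at every $q\in\hat M$. The differential of $E_q$ at $0$ is an isometry onto its image, and the second derivatives of $E_q$ on the unit ball are bounded independently of $q$. So there is $\varepsilon>0$, independent of $q$, such that $E_q$ is an immersion on the real ball of radius $\varepsilon$. This immersion lifts to an analytic map into $\hat M$ which agrees with $\exp_q$ near $0$. By analyticity, the lift sends the radii of the ball to geodesics. Thus every geodesic of $\hat M$ can be prolonged by $\varepsilon$, and $\hat M$ is complete.

Let $\tilde M$ be the universal cover of $\hat M$, and $\tilde\phi$ the induced map. Applying Lemma \ref{lem:curve} along a minimizing geodesic gives \eqref{eq:chord} for any two points of $\tilde M$.
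\end{proof}

\subsection{Conclusion}

By Propositions \ref{prop:curvature} and \ref{prop:harmonic}, $\tilde M$ is harmonic with non-negative sectional curvature. In particular its Ricci curvature is a non-negative constant.

If this constant is zero, then $\tilde M$ is flat, so $\tilde M=\R^n$. We take $M_0:=\R^n$ and $\Phi:=\tilde\phi$. Since $n\ge2$, there is a triangle with sides $r,r,\delta$ whenever $0<\delta\le r$. The triangle inequality in $\cH$ then gives $G(r)\ge G(\delta)/4$. As $G(\delta)>0$ for small $\delta>0$, the immersion $\Phi$ is an embedding.

If the constant is positive, then $\tilde M$ is compact by Myers' theorem. It is a rank one symmetric space by Theorem \ref{th:szabo}. The relation $\tilde\phi(x)=\tilde\phi(y)$ is equivalent to $G(\dist(x,y))=0$, so it is closed and invariant under the isometry group of $\tilde M$. The quotient $M_0$ is therefore a compact homogeneous manifold, and $\tilde\phi$ induces an injective smooth map $\Phi:M_0\to\cH$. Because $\tilde\phi$ is an immersion, the submersion $\tilde M\to M_0$ is a covering and $\Phi$ is an embedding. We give $M_0$ the induced metric. The geodesic symmetries of $\tilde M$ descend to $M_0$, which is thus a compact rank one symmetric space. By Lemma \ref{lem:curve}, $\Phi$ satisfies \eqref{eq:chord} on $M_0\times M_0$.

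In both cases $\phi(M)\subset\Phi(M_0)$, and $\iota:=\Phi^{-1}\circ\phi$ is a local isometry. This proves Theorem \ref{th:main}.

\section{Classification of helical submanifolds}

We now prove Theorem \ref{th:helical}. A curve with constant Frenet curvatures is congruent to an arc of a curve \eqref{eq:helix} which is determined by these curvatures. So a helical immersion $\phi$ is a $G$-map, with $G$ given by \eqref{eq:Ghelix}. Write $\phi=\Phi\circ\iota$ as in Theorem \ref{th:main}.

\medskip
\textbf{Case 1.} [$M_0=\R^n$]

Along any geodesic, the coordinates of $\phi$ belong to the finite-dimensional space spanned by the functions $1$, $t$, $\cos\mu_jt$ and $\sin\mu_jt$. So do the coordinates of Jacobi fields, since these are derivatives of families of geodesics. As $M$ is flat, $S(r)=r^{-1}I$. Then \eqref{eq:Sformula} shows that
\[
\frac{G'(r)}{r}=b^2+\frac1r\sum_j r_j^2\mu_j\sin\mu_jr
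\]
belongs to this space. It has a finite limit as $r\to+\infty$, so it is constant. Hence $G(r)=r^2/2$. The map $\Phi$ preserves distances, so it is affine and $\phi$ is totally geodesic.

\medskip
\textbf{Case 2.} [$M_0$ is compact]

After a translation, $\Phi$ has mean zero. Averaging \eqref{eq:chord} over $y$ and using the homogeneity of $M_0$, we see that $|\Phi|$ is constant. So the kernel
\[
\scal{\Phi(x)}{\Phi(y)}=|\Phi|^2-G(\dist(x,y))
\]
is invariant under isometries. The complexified eigenspaces of the Laplacian of $M_0$ are irreducible and pairwise inequivalent representations of the isometry group; see \cite{Helgason}. By Schur's lemma, the integral operator with this kernel acts as a scalar on each of them. This operator is non-negative, has finite rank and kills the constants. Therefore
\[
\scal{\Phi(x)}{\Phi(y)}=\sum_{k=1}^l a_k^2\scal{\Phi_k(x)}{\Phi_k(y)}
\]
for some $l$ and some $a_k\ge0$. This shows that $\Phi$ is congruent to $(a_1\Phi_1,\ldots,a_l\Phi_l)$. By isotropy, the metric induced by $\Phi_k$ is a multiple of that of $M_0$, and its trace is $\lambda_k$. Since $\Phi$ is isometric, $\sum a_k^2\lambda_k=n$.

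\medskip
Conversely, totally geodesic immersions are helical. A map $(a_1\Phi_1,\ldots,a_l\Phi_l)$ with $\sum a_k^2\lambda_k=n$ is an isometric immersion, equivariant under a group which acts transitively on $SM_0$. So it is helical too. This proves Theorem \ref{th:helical}.

\section{Case of a geodesic metric space}

We turn to Theorem \ref{th:metric}. In this section, geodesics of $X$ are minimizing. Under assumption (a), Lemma \ref{lem:screw} applied to each geodesic shows that $G$ is the restriction of an even entire function. So in both cases Lemma \ref{lem:curve} applies to $\phi\circ c$ for every geodesic $c$, and we normalize $m_1=1$.

If $c$ joins $x$ to $y$ and $u:=(\phi\circ c)'(0)$, then $|u|=1$ and
\begin{equation}\label{eq:taylor}
\phi(y)-\phi(x)=\dist(x,y)\,u+O(\dist^2(x,y)),
\end{equation}
with a constant depending only on $G$. Hence $\phi$ is bi-Lipschitz on small balls. In particular (a) implies (b), which we assume from now on. Since $X$ is complete and locally doubling, it is locally compact.

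The aim is to find an open subset of $X$ which is a smooth Riemannian manifold.

\medskip
\textbf{Step 1.} [Tangent cones]

Let $U_x\subset\cH$ be the set of initial velocities $u$ of the geodesics issuing from $x$. Let $K_x$ be the closed cone generated by $U_x$, and $T_x$ the linear span of $K_x$. By \eqref{eq:taylor}, a vector $w$ belongs to $K_x$ if and only if there are points $x_t\in X$ such that
\[
\dist(x,x_t)=O(t)\qquad\text{and}\qquad\phi(x_t)=\phi(x)+tw+o(t)\qquad\text{as }t\downarrow0 .
\]
The image of a midpoint of $y$ and $y'$ is $\frac12(\phi(y)+\phi(y'))+O(\dist^2(y,y'))$. Hence $K_x$ is convex.

Let $W$ be a doubling open ball. There are constants $C,\alpha$ such that, in $W$, any $\varepsilon r$-separated subset of a ball of radius $r$ has at most $C\varepsilon^{-\alpha}$ points for $0<\varepsilon<1$. For $x\in W$, the above description of $K_x$ gives a bound of the same form for the unit ball of $K_x$. Since $K_x$ is convex, $\dim T_x\le\alpha$.

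Choose $p\in W$ where $n:=\dim T_p$ is maximal. Set $T:=T_p$, let $\pi$ be the orthogonal projection onto $T$, and set $\psi:=\pi\circ\phi$. Take a basis $u_1,\ldots,u_n\in U_p$ of $T$, and points $y_i$ at a small distance $t$ from $p$ on the corresponding geodesics. If $\dist(x,p)\le t^2$, then by \eqref{eq:taylor} a geodesic from $x$ to $y_i$ has initial velocity $u_i+O(t)$. By maximality of $n$, these velocities span $T_x$. Hence $T_x\to T$ as $x\to p$. Using \eqref{eq:taylor} again, we conclude that $\psi$ is bi-Lipschitz on a neighborhood of $p$.

Suppose that $\dim T_x=1$ for all $x\in X$. Then this argument applies at every point, so small closed balls are arcs, and $X$ is an interval or a circle. Otherwise we may choose $W$ so that $n\ge2$, and we do so.

\medskip
\textbf{Step 2.} [A chart]

Let $(e_i)$ be an orthonormal basis of $T$. The convex cone $K_p$ has non-empty interior in $T$, so there is $w\in K_p$ with $w\pm e_i\in K_p$ for all $i$. For small $t$, choose points $q$ and $q_i^\pm$ at distance $O(t)$ from $p$ such that
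\[
\phi(q)=\phi(p)+tw+o(t),\qquad\phi(q_i^\pm)=\phi(p)+t(w\pm e_i)+o(t).
\]
Fix $t$ small enough. For every $x$ close to $q$, the geodesics from $x$ to $q_i^\pm$ have initial velocities within $1/(2\sqrt n)$ of $\pm e_i$. Therefore
\begin{equation}\label{eq:span}
\text{for each }\zeta\in T\setminus\{0\}\text{ there is }u\in U_x\text{ with }\scal{\zeta}{u}>0 .
\end{equation}
Since $K_x$ is a closed convex cone and $\pi:T_x\to T$ is an isomorphism, it follows that $K_x=T_x$ for these $x$.

Take a small compact ball centered at $q$. If $z\in T$ is close enough to $\psi(q)$, the minimum of $|\psi-z|$ over this ball is attained at a point $x$ of the open ball. By \eqref{eq:span} applied to $\zeta=z-\psi(x)$, this minimum is zero. So $\psi$ is a bi-Lipschitz homeomorphism from an open neighborhood $\Omega$ of $q$ onto an open ball $O\subset T$. We take $\Omega$ so small that $K_x=T_x$ on $\Omega$ and $G'>0$ on $(0,2\diam\Omega]$.

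\medskip
\textbf{Step 3.} [Extension of geodesics]

\begin{claim}\label{cl:extension}
Let $x\ne y$ be points of $\Omega$, and let $\delta>0$ be such that the closed ball $\overline B_\delta(y)$ is a compact subset of $\Omega$. Then there is $y'$ with $\dist(y,y')=\delta$ and $\dist(x,y')=\dist(x,y)+\delta$.
\end{claim}

\begin{proof}
On $\Omega\setminus\{x\}$, the function $h:=\dist(x,\cdot)=G^{-1}(\frac12|\phi-\phi(x)|^2)$ is a smooth function of $\phi$. At a point $y'$ of this set, its derivative is $-1$ in the direction $u\in U_{y'}$ of a geodesic toward $x$. Since $-u\in K_{y'}$, there are geodesics issuing from $y'$ along which the initial derivative of $h$ is arbitrarily close to $1$.

Fix $\eta\in(0,1)$. The maximum of $h-(1-\eta)\dist(y,\cdot)$ over $\overline B_\delta(y)$ is at least $h(y)>0$, so it is not attained at $x$. By the previous paragraph, it is not attained anywhere in the open ball. We obtain $y'$ with $\dist(y,y')=\delta$ and $h(y')\ge h(y)+(1-\eta)\delta$. Now let $\eta\to0$ and use compactness.
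\end{proof}

\textbf{Step 4.} [Smoothness]

Set $F:=\phi\circ\psi^{-1}:O\to\cH$.

\begin{claim}\label{cl:smooth}
For each $m\ge0$ and $z\in O$, there is a polynomial $P_z:T\to\cH$ of degree at most $m$ such that $|F(z+\xi)-P_z(\xi)|\le C|\xi|^{m+1}$ for small $\xi$. This estimate and the bounds on the coefficients of $P_z$ are uniform for $z$ in compact subsets of $O$.
\end{claim}

\begin{proof}
The case $m=0$ holds because $F$ is Lipschitz. Assume the claim for $m-1$, with polynomials $P_z$, and set
\[
R(\xi):=F(z+\xi)-P_z(\xi)=O(|\xi|^m).
\]
All constants below are locally uniform in $z$. For a geodesic $c$ in $\Omega$, set
\[
R_c(t):=R\big(\psi(c(t))-z\big)=\phi(c(t))-P_z\big(\psi(c(t))-z\big).
\]
By Lemma \ref{lem:curve}, each derivative of $R_c$ is bounded independently of $c$.

We first show that for small $\varepsilon$,
\begin{equation}\label{eq:lip}
|R(\xi)-R(\xi')|\le C\varepsilon^{m-1}|\xi-\xi'|\qquad\text{if }|\xi|,|\xi'|\le\varepsilon .
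\end{equation}
By Claim \ref{cl:extension}, the points $\psi^{-1}(z+\xi)$ and $\psi^{-1}(z+\xi')$ lie on a geodesic $c$ whose length is between $\varepsilon$ and $C\varepsilon$. On it we have $|R_c|\le C\varepsilon^m$ and $|R_c^{(m)}|\le C$. Interpolation gives $|R_c'|\le C\varepsilon^{m-1}$, hence \eqref{eq:lip}.

Next, let $c$ join $\psi^{-1}(z)$ to $\psi^{-1}(z+\xi)$. Since $R_c(t)=O(t^m)$, Taylor's formula gives $R_c(t)=at^m+O(t^{m+1})$ for some $a\in\cH$. The midpoint of $c$ is sent by $\psi$ to $z+\xi/2+O(|\xi|^2)$. Together with \eqref{eq:lip}, this yields
\[
|R(\xi)-2^mR(\xi/2)|\le C|\xi|^{m+1}.
\]
Consequently $R_0(\xi):=\lim_{j}2^{jm}R(2^{-j}\xi)$ exists for all $\xi\in T$. It satisfies $|R_0(\xi)|\le C|\xi|^m$, and $|R(\xi)-R_0(\xi)|\le C|\xi|^{m+1}$ for small $\xi$.

It remains to see that $R_0$ is a polynomial of degree at most $m$. Fix $\xi_0\ne\xi_1$ in $T$. For $\varepsilon=2^{-j}$, let $c_\varepsilon$ be a geodesic from $\psi^{-1}(z+\varepsilon\xi_0)$ to $\psi^{-1}(z+\varepsilon\xi_1)$, of length $\ell_\varepsilon=O(\varepsilon)$. By \eqref{eq:taylor} and \eqref{eq:lip}, for $s\in[0,1]$,
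\[
\varepsilon^{-m}R_{c_\varepsilon}(s\ell_\varepsilon)\longrightarrow R_0\big((1-s)\xi_0+s\xi_1\big).
\]
The derivative of order $m+1$ in $s$ of the left-hand side is $O(\varepsilon)$. So $R_0$ is a polynomial of degree at most $m$ on every line. By Lagrange interpolation in each variable, it is a polynomial on $T$, and its degree is at most $m$. Then $P_z+R_0$ has the required properties.
\end{proof}

Comparing the expansions at two points $z,z'$ on a ball of radius $|z-z'|$ shows that the coefficients of $P_z$ are continuous in $z$. By the converse of Taylor's theorem, a map with such expansions of order $m$ is of class $C^m$. Thus $F$ is smooth.

\medskip
\textbf{Step 5.} [End of the proof of Theorem \ref{th:metric}]

Since $\pi\circ F$ is the identity, $\phi(\Omega)$ is a smooth $n$-dimensional submanifold of $\cH$. By \eqref{eq:taylor}, $\phi$ preserves the length of curves. Hence the induced Riemannian distance on $\Omega$ agrees with $\dist$ near the diagonal. Theorem \ref{th:main} applies to $\Omega$ and provides $M_0$ and $\Phi$.

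Let $y\in X$, and let $c$ be a geodesic from $q$ to $y$. Initially, $\phi\circ c$ agrees with the image under $\Phi$ of a geodesic of $M_0$. Both curves are analytic, so they agree throughout. Thus $\phi(X)\subset\Phi(M_0)$, and $\iota:=\Phi^{-1}\circ\phi$ is a continuous map on $X$ such that
\[
G\big(\dist_{M_0}(\iota(x),\iota(y))\big)=G(\dist(x,y)).
\]
Since $G$ is injective on some interval $[0,\varepsilon]$, the map $\iota$ sends geodesics of $X$ to unit speed Riemannian geodesics of $M_0$. In a Euclidean space or a compact rank one symmetric space, every geodesic of length at most $\diam M_0$ is minimizing. This proves Theorem \ref{th:metric}.

\begin{proof}[Proof of Corollary \ref{cor:gauss}]
We may assume that $X$ is not a point. Positive definiteness gives a map $\phi$ satisfying \eqref{eq:chord} with $G(r)=1-e^{-\lambda r^2}$, so Theorem \ref{th:metric} applies. If $X$ were a circle, or if $M_0$ were compact, Lemma \ref{lem:curve} applied to a closed geodesic of length $L>0$ would give $G(L)=0$, which is false.

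Hence $X$ is an interval, or $\iota$ is an isometric embedding into some $\R^n$. Its image is convex because $X$ is geodesic. If $X$ is a complete Riemannian manifold, then each segment of the image extends to a line contained in the image. The image is therefore an affine subspace.
\end{proof}

\end{document}
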